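\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\typ}{\operatorname{typ}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title{Zeta-equivalent digraphs: Asymptotic enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the proportion of digraphs on $n$ vertices that are not determined
by Herbrich's zeta function is asymptotic to $n/(\pi^{3}4^{n})$. Almost every
such digraph is zeta-equivalent to exactly one other digraph, which arises from
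it by a switching on four vertices. In particular, almost all digraphs are
determined by the spectra of the linear combinations of their adjacency matrix,
its transpose, and their two degree matrices. We also obtain the directed
analogue of a conjecture of Durfee and Martin: almost all digraphs that are not
determined by their adjacency spectra are determined by their zeta function.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We consider digraphs on the vertex set $V=\{1,\dots,n\}$. Loops and
parallel edges are excluded, but two vertices may be joined in both directions.
We write $A_G$, $D_G^{\mathrm{out}}$, and $D_G^{\mathrm{in}}$ for the adjacency
matrix and the two diagonal degree matrices of a digraph $G$, and $J$ and $\one$
for the all-ones matrix and vector. The converse of $G$ is the digraph with
adjacency matrix $A_G^T$.

\begin{defn}[\cite{Her}]
The generalized characteristic polynomial of $G$ is
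\[
\eta_G=\det(xI+t_\uparrow D_G^{\mathrm{out}}+t_\downarrow D_G^{\mathrm{in}}
+u_\uparrow A_G+u_\downarrow A_G^T).
\]
\end{defn}

Herbrich~\cite{Her} introduced $\eta_G$ along with the reversing zeta function
$\zeta_G^{\uparrow\downarrow}$, an Euler product over primitive cycles that may
use the edges of $G$ in either direction. It is a directed counterpart of the
zeta functions of Ihara~\cite{Iha} and Bartholdi~\cite{Bar}. By
\cite[Theorem~4]{Her}, two digraphs of the same order have the same reversing
zeta function if and only if they have the same generalized characteristic
polynomial. They are then called zeta-equivalent. A \emph{mate} of $G$ is a
digraph that is zeta-equivalent but not isomorphic to $G$. We determine how many
digraphs have a mate, and what these mates are.

\begin{defn}\label{def:quad}
A set $C$ of four vertices is a \emph{switching quadruple} of $G$ if
\begin{enumerate}
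\item its vertices have equal out-degrees and equal in-degrees in $G$,
\item every vertex outside $C$ has an even number of out-neighbors and an even
number of in-neighbors in $C$,
\item either $C$ induces a regular digraph, or $C=C^+\sqcup C^-$, where all
edges from $C^+$ to $C^-$ and none in the other direction are present, and the
two parts induce a single vertex and a directed triangle (in either order), two
non-adjacent pairs, or two directed $2$-cycles.
\end{enumerate}
The digraph $G^C$ is obtained as follows. Whenever a vertex outside $C$ has
exactly two out-neighbors in $C$, they are replaced by the other two vertices of
$C$, and likewise for in-neighbors. In the non-regular case, the edges from
$C^+$ to $C^-$ are reversed as well.
\end{defn}

The regular case is an instance of the switching in \cite[Section~5]{Her}, which
extends methods of Godsil and McKay~\cite{GM} and of Haemers and
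Spence~\cite{HS}. Our main theorems are the following.

\begin{thm}\label{thm:count}
The proportion of digraphs on $n$ vertices that have a mate is
\[
(1+o(1))\,\frac{n}{\pi^3\,4^n}.
\]
This holds for labeled digraphs as well as for isomorphism classes.
\end{thm}

\begin{thm}\label{thm:structure}
There is a constant $c>4$ such that all but a proportion $O(c^{-n})$ of the
digraphs $G$ on $V$ satisfy one of the following:
\begin{enumerate}
\item $G$ has no switching quadruple and no mate,
\item $G$ has exactly one switching quadruple $C$, and $G^C$ is its only mate up
to isomorphism.
\end{enumerate}
\end{thm}

The regular quadruples account for a fraction $5/12+o(1)$ of the digraphs with a
mate. In all cases, one constant orthogonal matrix that commutes with $J$
conjugates the four matrices of $G$ into those of $G^C$. Hence, the examples in
\cite{Her} whose conjugators must depend on the variables are atypical, and
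almost every digraph with a mate has the property that the two complements are
mates, too.

No spectrum built from $A_G$, $A_G^T$, and $J$ alone distinguishes $G$ from its
converse. We therefore say that $G$ is \emph{determined by its adjacency spectra}
if $\det(xI+yJ+u_\uparrow A_G+u_\downarrow A_G^T)$ determines it up to
isomorphism and passage to the converse.

\begin{cor}\label{cor:DM}
Among the digraphs on $n$ vertices that are not determined by their adjacency
spectra, all but a fraction $O(n^{-3})$ are determined by their reversing zeta
function.
\end{cor}

Haemers' conjecture predicts that almost all graphs are determined by their
adjacency spectrum. Koval and Kwan~\cite{KK} showed that exponentially many are,
and Xiang~\cite{Xia} recently proved that a proportion $1-o(1)$ of all graphs is
determined by the spectra of the graph and its complement. Durfee and
Martin~\cite{DM} conjectured that zeta functions determine almost all graphs,
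and even almost all graphs that are not determined by their spectrum.
Theorem~\ref{thm:count} and Corollary~\ref{cor:DM} are the directed versions of
these two statements.

For statements of the second kind, an $o(1)$ bound does not suffice, because the
known constructions of cospectral pairs apply to an exponentially small
proportion of all graphs. The graphs produced by such constructions were counted
in \cite{GM,HS,AVS}, which gives lower bounds. As far as we know,
Theorem~\ref{thm:count} is the first case in which such a lower bound is shown
to be asymptotically exact, with no restriction on how the mate arises. Our
method uses that the degree pairs of a digraph spread out in the plane. It does
not apply to undirected graphs, and we do not settle the conjecture
of~\cite{DM} for them.

In Section~\ref{sec:pairs}, we attach an identity to every line through two
degree pairs. Section~\ref{sec:bits} provides estimates for polynomials in
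random bits. We then show that a mate of a random digraph agrees with it in all
but $o(n^2)$ entries (Section~\ref{sec:triangles}), that the difference has
polylogarithmic rank (Section~\ref{sec:ranks}), and that it is caused by a
constant unitary conjugator (Section~\ref{sec:conjugators}). The conjugators
that are likely enough to matter are classified in
Section~\ref{sec:switchings}, where the main theorems are proved.

\section{Degree pairs}\label{sec:pairs}

\noindent Let $G$ be a uniformly random digraph on $V$ with adjacency matrix
$A$, and let $n$ be large. An event is \emph{negligible} if it has probability
$O(c^{-n})$ for some $c>4$. For positive constants, $a\gg b$ means that $b$ is
sufficiently small in terms of $a$ and all constants chosen earlier.

Let $\delta\colon V\to\{0,\dots,n-1\}^2$ be any map. Its nonempty fibers are
called \emph{classes}. We put
$\ell_v=x+(t_\uparrow,t_\downarrow)\cdot\delta_v$ and $L=\diag(\ell_v)$. For an
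adjacency matrix $A'$, we write $A'\sim A$ if
\[
\det(L+u_\uparrow A'+u_\downarrow A'^T)=\det(L+u_\uparrow A+u_\downarrow A^T).
\]
This relation survives transposing $A'$, and also \emph{relabeling} it, by which
we mean applying a permutation that preserves every class. Taking logarithms
shows that $A'\sim A$ implies
\begin{equation}\label{eq:traces}
\tr\bigl(L^{-1}(u_\uparrow A'+u_\downarrow A'^T)\bigr)^j
=\tr\bigl(L^{-1}(u_\uparrow A+u_\downarrow A^T)\bigr)^j\qquad(j\ge1).
\end{equation}
Let $\delta(G)$ send each vertex to the pair formed by its out-degree and its
in-degree. The polynomial $\eta_G$ determines the multiset of these pairs. We
therefore number every mate $G'$ so that $\delta(G')=\delta(G)$, and then
$A_{G'}\sim A$ for $\delta=\delta(G)$.

\begin{prop}\label{prop:spread}
Let $o=(n/2,n/2)$ and $n_a=|\delta^{-1}(a)|$, and call $\delta$ \emph{spread} if
\[
\sum_v|\delta_v-o|^2\le K_0n^2\qquad\text{and}\qquad\sum_an_a\log n_a\le K_0n.
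\]
If the constant $K_0$ is large enough, then the following hold.
\begin{enumerate}
\item The event that $\delta(G)$ is not spread is negligible.
\item Let $\varnothing\ne S\subseteq V$. For each spread $\delta$, let
$E_\delta$ be an event of probability at most $q$ that depends only on $G-S$.
The probability that $\delta(G)$ is spread and $E_{\delta(G)}$ occurs is at most
$e^{O(n)}(n/|S|)^nq$.
\end{enumerate}
\end{prop}

\begin{proof}
The out-degrees are independent binomial variables $d$ with
$\mathbb E\exp((d-n/2)^2/n)=O(1)$, and so are the in-degrees. Hence, there is a
constant $K_1$ for which $\sum_v|\delta_v-o|^2\le K_1n^2$ holds for
$\delta=\delta(G)$ outside a negligible event. The number of functions
$a\mapsto n_a$ allowed by this inequality is at most
\[
2^ne^{K_1n}\prod_{a\in\mathbb Z^2}\bigl(1-\tfrac12e^{-|a-o|^2/n}\bigr)^{-1}
=e^{O(n)},
\]
and each belongs to $n!/\prod n_a!\le n^n/\prod n_a^{n_a}$ maps $\delta$.

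Number the vertices so that $S$ comes first, and condition on $G-S$. For
$i=n,\dots,1$, reveal the entries between $i$ and the first $j=\min(i-1,|S|)$
vertices. This completes row and column $i$, and the degree pair of $i$ takes a
prescribed value with probability at most $1/(j+1)$. Thus
$\mathbb P(\delta(G)=\delta\mid G-S)\le(e/|S|)^n$. Taking $S=V$ gives (1) for
large $K_0$. There are $e^{O(n)}n^n$ spread maps, which gives~(2).
\end{proof}

From now on, $\delta$ is a fixed spread map unrelated to $A$, unless stated
otherwise. A statement holds \emph{with overwhelming probability} if it fails
with probability $\exp(-\Omega(n\log^2n))$, uniformly in $\delta$. Outside a
negligible event, it then holds for all spread $\delta$ at once, and in
particular for $\delta(G)$.

A \emph{line} is a line $\Lambda\subset\mathbb R^2$ through two points of
$\delta(V)$. It \emph{carries} the vertices in $V_\Lambda=\delta^{-1}(\Lambda)$.
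An ordered pair of vertices from distinct classes is a \emph{cross pair}, and we
speak of cross entries and cross edges accordingly. A cross pair lies on exactly
one line, and it is \emph{$m$-typical} if that line carries at most $m$
vertices. We often use that at most $m^2n|T|$ of the $m$-typical pairs have a
line that carries a vertex of a given set~$T$.

\begin{prop}\label{prop:typical}
Let $\eps\gg1/\mu\gg1/m$, and let $p\in[n/(2\mu),n/\mu]$ be prime. For all but
$\eps n^2$ pairs $(u,v)$, the points $\delta_u$ and $\delta_v$ are distinct
modulo $p$, and the line of $\mathbb F_p^2$ through them carries at most $m$
vertices. In particular, all but $\eps n^2$ pairs are $m$-typical.
\end{prop}

\begin{proof}
Let $\eps\gg1/D\gg1/\mu$. The set $V^\circ$ of vertices $v$ with
$|\delta_v-o|\le D\sqrt n$ whose class has at most $D$ elements misses at most
$\eps n/10$ vertices. Its classes remain distinct modulo $p$. Let $N_l$ be the
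number of its vertices on the line $l$ of $\mathbb F_p^2$. Counting pairs, as in
the incidence bound of~\cite{Vin}, gives
\[
\sum_l\bigl(N_l-|V^\circ|/p\bigr)^2\le p\sum_{a\in\delta(V^\circ)}n_a^2\le pDn.
\]
Thus, the lines with $N_l>4\mu$ carry at most $4pDn\le4Dn^2/\mu$ pairs from
$V^\circ$. At most $Dn$ pairs from $V^\circ$ are not cross pairs. Every vertex
of $V$ lies on the $\mathbb F_p$-lines of at most $16\mu^2n$ of the remaining
pairs, so at most $16\mu^2n^2/m$ of those have a line with more than $m$
vertices.
\end{proof}

For a line $\Lambda$, let $\lambda$ be an integral affine function with
primitive linear part that vanishes on $\Lambda$, and let $\tau$ be a linear
function that is not constant on $\Lambda$. We abbreviate
$\lambda_v=\lambda(\delta_v)$ and $\tau_v=\tau(\delta_v)$. Let $W_\Lambda$ be
the diagonal matrix with entries $1/\lambda_w$ for $w\notin V_\Lambda$ and $0$
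otherwise. If $(u,v)$ is a cross pair on $\Lambda$, we also write $W_{uv}$ for
this matrix and for its principal submatrices. Given a rational function $f$ of
$x,t_\uparrow,t_\downarrow$, we substitute $\ell_v=\xi+\tau_v+s\lambda_v$, expand
at $s=\infty$, and let $[f]_\Lambda^j$ be the coefficient of $s^{-j}$.

Apply $[\,\cdot\,]^0_\Lambda$ to the $u_\uparrow u_\downarrow$-term of
\eqref{eq:traces} for $j=2$, and $[\,\cdot\,]^1_\Lambda$ to the
$u_\uparrow^3$-term for $j=3$. This shows that the functions
\begin{equation}\label{eq:two}
\sum_{u,v\in V_\Lambda}\frac{A_{vu}}{(\xi+\tau_u)(\xi+\tau_v)}
\qquad\text{and}\qquad
\sum_{u,v\in V_\Lambda}\frac{A_{vu}(AW_\Lambda A)_{uv}}{(\xi+\tau_u)(\xi+\tau_v)}
\end{equation}
do not change when $A$ is replaced by $A'\sim A$. Letting $\xi\to\infty$, the
same is true of
\[
\Phi_\Lambda(A)=\sum_{u,v\in V_\Lambda}\ \sum_{w\notin V_\Lambda}
A_{vu}A_{uw}A_{wv}/\lambda_w .
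\]
Call an edge \emph{lonely} if it is the only cross edge on its line. Edges
within a class contribute no residues to \eqref{eq:two}. Hence,
\begin{equation}\label{eq:lonely}
(A'W_{uv}A')_{uv}=(AW_{uv}A)_{uv}
\quad\text{if $A'\sim A$ and $v\to u$ is lonely in both.}
\end{equation}

\section{Random bits}\label{sec:bits}

\noindent In this section, bits are independent and uniform in $\{0,1\}$. We use
two classical facts. An affine subspace of codimension $d$ contains at most a
fraction $|X|^{-d}$ of $X^k$, for any finite set $X$ of scalars~\cite{Odl}. A
complex linear form with at least $k$ nonzero coefficients takes a given value
on random bits with probability at most $k^{-1/2}$~\cite{Erd}. The second part
of the next proposition is a decoupling argument in the style of~\cite{CTV}.

\begin{prop}\label{prop:bilinear}
For every $\gamma>0$, there is $c>0$ with the following property. Let
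$x_1,\dots,x_n$, $y_1,\dots,y_n$ be disjoint vectors of bits, let $E$ be a set of
at least $\gamma n^2$ pairs $e=(i,j)$, and let $M_e$ be matrices of rank at
least $r$ over a field of characteristic zero, where $1/c\le r\le n$.
\begin{enumerate}
\item Let $B_e$ be the sum of $x_i^TM_ey_j$ and an affine function of
$(x_i,y_j)$. The probability that fewer than $cn^2$ of the $B_e$ are nonzero is
at most $e^{-crn}$.
\item Let $\omega_e$, $e\in E$, be further bits. Let $f_e$ be polynomials in all
these bits such that the monomials of $f_e$ that involve both $x$ and $y$ add up
to $\omega_ex_i^TM_ey_j+g_e(x,y)$, where $g_e$ is free of $\omega$. The
probability that all $f_e$ vanish is at most $e^{-crn}$.
\end{enumerate}
\end{prop}

\begin{proof}
Split the indices $i$ into at most $2n/b$ groups of size at most
$b=\lfloor r/2\rfloor$. At least $\gamma n/2$ indices $j$ have at least
$\gamma n/2$ neighbors in $E$. Fix such a $j$. A neighbor $i$ is \emph{fresh} if
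the linear part of $B_{ij}(x_i,\cdot)$ is not in the span of those of the
earlier neighbors in its group. Given $x_1,\dots,x_{i-1}$, this fails with
probability at most $2^{-r/2}$. Except with probability
$n2^{n-\gamma rn/8}$, each of these $j$ therefore has $\gamma n/4$ fresh
neighbors, and hence at least $\gamma n/(8b)$ groups with at least $\gamma b/16$
fresh neighbors each.

Condition on $x$. In a group with $t$ fresh neighbors, at most $t/10$ of the
corresponding forms are nonzero with probability at most
$\sum_{i\le t/10}\binom ti2^{i-t}\le2^{-2t/5}$. By Markov's inequality, this
happens for half of the above groups with probability at most
$2^{1-\gamma b/40}$. Otherwise, $j$ contributes at least $\gamma^2n/2560$
nonzero forms. These events are independent for different $j$, so that
$\gamma n/4$ indices fail to contribute with probability at most
$2^{n+(1-\gamma b/40)\gamma n/4}$. This proves~(1).

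Let $q$ be the probability in (2), and let $\tilde x,\tilde y$ be independent
copies of $x,y$. By the Cauchy--Schwarz inequality, all $f_e$ vanish at the four
points $(x,y)$, $(\tilde x,y)$, $(x,\tilde y)$, $(\tilde x,\tilde y)$ with
probability at least $q^4$. The alternating sum of the four values is
$\omega_e(x_i-\tilde x_i)^TM_e(y_j-\tilde y_j)$ plus a term free of $\omega$.
By (1), $q^4\le e^{-crn}+2^{-cn^2}$, and (2) follows after decreasing $c$.
\end{proof}

A \emph{symmetry} of $\{0,1\}^k$ permutes the coordinates and complements some
of them. We identify it with its linear part, which is a signed permutation
matrix.

\begin{prop}\label{prop:cube}
Let $r\ge1$, and let $\mathcal A\subseteq\mathbb Q^k\times\mathbb Q^k$ be an
affine subspace whose fibers over the second factor have dimension at most $r$.
There are a set $\mathcal E\subseteq\{0,1\}^k$ with $|\mathcal E|\le2^{k-r}$ and
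a set of $2^{O(r)}$ symmetries such that every $0/1$ point $(y,y')\in\mathcal A$
satisfies $y\in\mathcal E$ or $y'=g(y)$ for one of these symmetries~$g$.
\end{prop}

\begin{proof}
By fixing at most $r$ coordinates of $y$, we cover the $0/1$ points of
$\mathcal A$ by the graphs of $2^r$ rational affine maps $y=\psi(y')$. The
\emph{weight} of $\psi$ is the largest number of variables in one of its rows.
We claim that for every $t\ge1$, after discarding at most $2^{k-t}$ values of
$y$, the $0/1$ points on the graph of $\psi$ are covered by $2^{15t}$ graphs of
the following kind: maps of weight at most $3$ in general, maps of weight at
most $d-1$ if $\psi$ has weight $d\in\{2,3\}$, and symmetries if $\psi$ has
weight at most $1$. The proposition follows by applying the claim four times,
with $t=r+2+\lceil\log_2M\rceil$ when there are $M$ graphs.

For the first case, take a largest set $F$ of rows for which there are four
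disjoint sets of columns $C_1,\dots,C_4$ such that each submatrix
$\psi_{FC_l}$ of the linear part is square and nonsingular. Let $a_j$ be the
columns of these rows, with denominators cleared. As in \cite{Hal,FJZ}, Fourier
inversion and H\"older's inequality show that the rows in $F$ take prescribed
values at a random $y'$ with probability at most
\[
\prod_{l=1}^4\Bigl(\int_{[0,1]^F}\prod_{j\in C_l}\cos^4(\pi\,\theta\cdot a_j)
\,d\theta\Bigr)^{1/4}=(3/8)^{|F|}.
\]
Thus, the graph has at most $2^k(3/4)^{|F|}$ points in the cube, and we may
discard them all if $|F|\ge3t$. Otherwise, fix $y$ on $F$ and $y'$ on
$C_1\cup\dots\cup C_4$. Given another row and an index $l$, subtract the
combination of the rows in $F$ that clears $C_l$. One of the four resulting rows
has at most three nonzero entries outside $C_1\cup\dots\cup C_4$, since
otherwise we could enlarge $F$. This expresses each coordinate of $y$ in at most
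three variables.

For the second case, take a maximal family of rows with $d$ variables each and
no variable in common. Each of them lies in $\{0,1\}$ with probability at most
$3/4$. If there are $3t$ of them, we discard everything. Otherwise, fixing their
variables lowers the weight.

In the third case, a row that is not of the form $y'_j$ or $1-y'_j$ takes at
most one value in $\{0,1\}$. If fewer than $k-t$ variables occur in rows of this
form, we discard everything. Otherwise, we match $k-t$ variables with such rows,
extend the matching to a bijection, and complement the remaining coordinates in
all possible ways.
\end{proof}

\section{Triangles}\label{sec:triangles}

\noindent Let $\delta$ be spread. The number $\Phi_\Lambda$ is a weighted count
of directed triangles. We separate its terms by means of large primes that
divide their denominators.

\begin{prop}\label{prop:close}
Let $\eps_0>0$. With overwhelming probability, for every $A'\sim A$, a
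relabeling of $A'$ or of $A'^T$ differs from $A$ in at most $\eps_0n^2$ entries.
\end{prop}

\begin{proof}
Let $\eps_0\gg\gamma\gg\eps\gg1/m\gg1/\mu\gg1/m'\gg\kappa$. A \emph{rule}
$(\sigma,X)$ consists of a permutation $\sigma$ of the off-diagonal positions
that preserves the unordered pair of classes of each position, and a set $X$ of
positions. It sends $A$ to the matrix $A'$ with $A'_{\sigma(e)}=A_e$ for
$e\notin X$ and $A'_{\sigma(e)}=1-A_e$ for $e\in X$.

\step{Step 1. There is a list of $2^{O(\eps)n^2}$ rules with $|X|=O(\eps)n^2$,
depending only on $\delta$, which with overwhelming probability produces every
$A'\sim A$.}

For a prime $p\in[n/(2\mu),n/\mu]$ and a line $\Lambda$, let $S_p(\Lambda)$ be
the set of $w\notin V_\Lambda$ with $p\mid\lambda_w$. The lines of
$\mathbb F_p^2$ with at most $m$ vertices carry at most
$(p^2+p)m^2\le\eps n^2$ pairs. By Proposition~\ref{prop:typical}, all but
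$3\eps n^2$ pairs are therefore $m$-typical with $1\le|S_p(\Lambda)|\le m'$.
Hence, all but $6\eps n^2$ pairs have this property for half of the primes. As
$|\lambda_w|\le2n^2$, a vertex belongs to $S_p(\Lambda)$ for at most two primes.
The line of each such pair thus has $\Omega(n/\log n)$ pairwise disjoint
nonempty sets $S_p(\Lambda)$ of size at most $m'$. A random choice provides one
set $R$ of at most $\kappa n$ vertices that contains $\Omega(n/\log n)$ of them
for each of these lines. We fix $R$ and drop the lines that carry a vertex
of~$R$.

Choose $w_p\in S_p(\Lambda)$ for which $\lambda_{w_p}$ has maximal $p$-adic
valuation. We say that $p$ \emph{isolates} the cross pair $(v,u)$ on $\Lambda$
if $S_p(\Lambda)\subseteq R$ and the only edges of $G$ between $V_\Lambda$ and
$S_p(\Lambda)$ are $u\to w_p$ and $w_p\to v$. In this case, multiplying
$\Phi_\Lambda(A)=\Phi_\Lambda(A')$ by $\lambda_{w_p}$ gives
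\begin{equation}\label{eq:congruence}
A_{vu}\equiv\sum_{u',v'\in V_\Lambda}A'_{v'u'}
\sum_{w\in S_p(\Lambda)}A'_{u'w}A'_{wv'}\,\lambda_{w_p}/\lambda_w\pmod p.
\end{equation}
Each of our lines has a cross pair that is not isolated by any prime with
probability $\exp(-\Omega(n/\log n))$, and these events are independent for
lines without a common vertex. Any $\eps n^2/m^2$ of the lines include
$\Omega(n)$ with pairwise disjoint vertex sets. By a union bound over such
families, with overwhelming probability fewer than $\eps n^2/m^2$ lines have a
pair that is not isolated. We drop these lines, too.

Condition on the entries of $A$ in the rows and columns of $R$ and within the
classes of size at most $m$, and guess the same entries of $A'$. There are at
most $2^{3\kappa n^2}$ guesses. For a remaining line, let $a$ and $a'$ be the
vectors of its cross entries in $A$ and $A'$. They are related by the
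congruences \eqref{eq:congruence}, whose coefficients are now known, and by the
invariance of the first function in \eqref{eq:two}. Call the line \emph{full} if
these relations have a $0/1$ solution $a'$ for every $0/1$ vector $a$. If
$\eps n^2/m^2$ lines are not full, then the guess extends to some $A'\sim A$
with probability at most $(1-2^{-m^2})^{\eps n^2/m^2}$. With overwhelming
probability, this occurs for no guess.

On a full line, \eqref{eq:congruence} defines a surjection $a'\mapsto a$, hence
a bijection of the cube, whose coordinates are affine modulo odd primes. Such a
coordinate takes at least three values if it involves two variables. Thus, the
bijection is a symmetry. Comparing coefficients in the first function of
\eqref{eq:two} shows that it complements nothing and preserves unordered pairs
of classes. This defines $\sigma$ on the full lines. On the remaining
$O(\eps)n^2$ positions, we let $\sigma$ be the identity and $X$ be arbitrary.
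Letting the conditioned and guessed entries take all values gives the list.

\step{Step 2. Rules that break many triangles do not occur.}

A triple $(u,v,w)$ is \emph{intact} if its vertices lie in distinct classes and
$\sigma$ maps $(u,v)$, $(v,w)$, $(w,u)$ onto the sides of a directed triangle.
Otherwise, it is \emph{broken}. Fix a rule with at least $\gamma n^3$ broken
triples. We show that its output $A'$ satisfies $A'\sim A$ with probability at
most $e^{-cn^2}$, where $c$ depends only on $\gamma$. As $\eps\ll\gamma$, this
excludes all such rules on the list.

Let $\gamma\gg1/m_0\gg\gamma'$. By Proposition~\ref{prop:typical} and because
$\delta$ is spread, at least $\gamma n^2/4$ pairs $(u,v)$ are $m_0$-typical and
form broken triples with vertices from at least $\gamma n/(4m_0)$ classes off
their line. Color the classes at random with $0,1,2,3$. For some coloring, there
is a set $E$ of $\gamma'n^2$ such pairs, with distinct pairs of classes, such
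that $u$ has color $1$, $v$ has color $2$, all other classes on their line have
color $0$, and at least $\gamma'n$ of the said classes off the line have
color~$3$.

For a class $i$ of color $1$, let $x_i$ consist of all entries of $A$ between
$i$ and the classes of color $3$. Define $y_j$ likewise for color $2$. For
$e=(u,v)\in E$ with classes $i,j$ and line $\Lambda$, put $\omega_e=A_{uv}$ and
$f_e=\Phi_\Lambda(A)-\Phi_\Lambda(A')$. Condition on all other entries. Since
$\sigma$ preserves pairs of classes, a monomial of $f_e$ that involves both $x$
and $y$ comes from a triangle with one vertex in $i$, one in $j$, and one of
color $3$. So $f_e$ has the form required in
Proposition~\ref{prop:bilinear}(2). The matrix $M_e$ is block diagonal with one
block for each class of color $3$. A broken triple $(u,v,w)$ makes the block of
$w$ nonzero, because $A_{uv}A_{vw}A_{wu}$ occurs in $\Phi_\Lambda(A)$ but not in
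$\Phi_\Lambda(A')$. Hence, $M_e$ has rank at least $\gamma'n$, and the bound
follows.

\step{Step 3. The other rules are close to relabelings.}

For a cross pair $e$ with endpoint $v$, the \emph{label} of $e$ at $v$ consists
of the endpoint of $\sigma(e)$ in the class of $v$, and a sign that records
whether $\sigma$ reverses the direction between the two classes. If $(u,v,w)$ is
intact, then $(u,v)$ and $(v,w)$ have the same label at $v$. So if a fraction
$\gamma_v$ of the triples with middle vertex $v$ is broken, then all but
$O(\gamma_v)n$ pairs at $v$ have one common label $(\pi(v),o_v)$. All but
$O(\gamma)n^2$ pairs $(u,v)$ have the common label at both ends. They satisfy
$o_u=o_v$, and $\sigma(u,v)$ is $(\pi(u),\pi(v))$ or its reverse according to
this sign. Hence, $o_v$ is constant off a set of $O(\gamma)n$ vertices. Since
$\sigma$ is injective, $\pi$ is injective on the set of those $u$ for which more
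than $n/2$ pairs $(u,v)$ behave in this way. Changing $O(\gamma)n$ values turns
$\pi$ into a class-preserving permutation, which is the required relabeling.
\end{proof}

\section{Ranks}\label{sec:ranks}

\noindent Let $Z$ be a matrix with entries in $\{0,\pm1\}$ and zero diagonal. We
write $|Z|$ for its number of nonzero entries, and call the number of those in
row and column $v$ the \emph{$Z$-degree} of $v$. Let $\rho(Z)$ be the largest
size of a nonsingular submatrix $Z_{K_1K_2}$ with $K_1\cap K_2=\varnothing$. For
a submatrix of this size, we call $K=K_1\cup K_2$ a \emph{basis}. By maximality,
\begin{equation}\label{eq:schur}
Z_{uv}=Z_{uK_2}Z_{K_1K_2}^{-1}Z_{K_1v}\qquad\text{for distinct }u,v\notin K,
\end{equation}
so that $Z$ is determined by its rows and columns in $K$. Counting matrices by
way of sparse bases is an idea from~\cite{GRW}. At most $3^{n+4rn}$ matrices
satisfy $\rho(Z)\le r$, and $A+Z$ is an adjacency matrix with probability
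$2^{-|Z|}$. With overwhelming probability, we therefore have
\begin{equation}\label{eq:support}
|Z|\le10n\max(\rho(Z),\log^2n)\quad\text{whenever $A+Z$ is an adjacency matrix.}
\end{equation}

Godsil--McKay switching on a large class produces differences of large rank. To
allow for this, let $(A+Z)^N$ be the Seidel switching of the adjacency matrix
$A+Z$ with respect to $N\subseteq V$, that is, the result of complementing all
entries between $N$ and $V\setminus N$.

\begin{prop}\label{prop:dense}
There is $c_0>0$ such that the following holds with overwhelming probability. If
$(A+Z)^N\sim A$, $|Z|\le c_0n^2$, and $\rho=\rho(Z)\ge\frac12\log^2n$, then the
$Z$-degrees in any basis add up to at least $c_0\rho n$.
\end{prop}

\begin{proof}
For given $\rho$, at most $\exp(O(c_0\log(1/c_0))\rho n)$ pairs $(Z,N)$ violate
the conclusion. It suffices to show that for each of them, $A'=(A+Z)^N\sim A$
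has probability at most $e^{-c\rho n}$ with $c$ independent of $c_0$. The
entries of $A$ at which $Z$ is nonzero are forced, and we condition on them.

Choose $m$ such that $3n^2/4$ pairs are $m$-typical. Shrink $K_1$ and $K_2$ to
size $r=\lfloor\rho/(100m^2)\rfloor$, keeping $Z_{K_1K_2}$ nonsingular. If
$c_0\ll1/m$, there are $n^2/2$ typical pairs $(u,v)$ such that their line
carries no vertex of $K_1\cup K_2$, $Z_{vu}=0$, and each of $Z_{uK_1}$ and
$Z_{K_2v}$ has at most $r/4$ nonzero entries. By a random choice, we find
disjoint sets $F_1,F_2$ outside $K_1\cup K_2$ and a set $E$ of $3^{-m}n^2/2$ of
these pairs whose lines meet $F_1$ exactly in $u$ and $F_2$ exactly in $v$. For
$u\in F_1$ and $v\in F_2$, let $x_u$ and $y_v$ consist of the unforced entries
of $A_{uK_1}$ and $A_{K_2v}$. For $e=(u,v)\in E$ with line $\Lambda$, put
$\omega_e=A_{vu}$ and
\[
f_e=\bigl[\tr(L^{-1}A')^4-\tr(L^{-1}A)^4\bigr]_\Lambda^2 ,
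\]
and condition on all other entries.

A monomial that involves both $x$ and $y$ comes from a closed walk through
$F_1,K_1,K_2,F_2$ in this order. Two of its vertices are off $\Lambda$, so it
contributes to $f_e$ only if it is of the form $u\to w\to w'\to v\to u$. Let
$\sigma_w=-1$ for $w\in N$ and $\sigma_w=1$ otherwise. Up to a common nonzero
factor and the factors $1/\lambda_w$ and $1/\lambda_{w'}$, the coefficient of
$A_{vu}A_{uw}A_{w'v}$ is
\[
\sigma_w\sigma_{w'}A'_{ww'}-A_{ww'}=Z_{ww'}-(1-\sigma_w\sigma_{w'})/2 .
\]
Thus, $M_e$ has rank at least $r/2-2$, and Proposition~\ref{prop:bilinear}(2)
applies.
\end{proof}

\begin{prop}\label{prop:halving}
For every sufficiently small $\theta>0$, the following holds with overwhelming
probability. Suppose that $A'=(A+Z)^N\sim A$, where $|N|\le\theta n/2$ and
$\rho=\rho(Z)$ satisfies $\log^2n\le\rho\le\theta^2n/100$. Then a relabeling of
$A'$ equals $(A+Z')^{N'}$ with $\rho(Z')\le\rho/2$ and
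$|N'|\le|N|+20\rho/\theta$.
\end{prop}

\begin{proof}
Let $c_0\gg\eps\gg1/m\gg\nu\gg\beta\gg\kappa\gg\theta$. Each event excluded below
has probability $\exp(-\Omega(n\log^2n))$, so we may fix $\rho$. Put
$r=\lceil\beta\rho\rceil$. Let $T$ consist of $N$ and all vertices of $Z$-degree
at least $\theta n$, and let $U=V\setminus T$. By \eqref{eq:support},
$|T|\le|N|+20\rho/\theta\le\theta n$. For $u,v\in U$, write
$x_u=A_{uT}^T$ and $y_v=A_{Tv}$, and define $x'_u,y'_v$ likewise from $A'$. We
show that a single symmetry of $\{0,1\}^T$ nearly maps most of these vectors to
their primed versions.

\step{Step 1. Equations.}
Let $\typ(F,F')$ be the number of $m$-typical pairs in $F\times F'$, and let
$c_m=2^{-m^2}/m^2$. Different lines have disjoint sets of cross entries. By
Hoeffding's inequality, with overwhelming probability every product $F\times F'$
contains at least $c_m\typ(F,F')-n^{7/4}$ typical pairs $(u,v)$ for which
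$v\to u$ is lonely in $A$. Let $\Gamma$ be the set of all such pairs whose line
carries no vertex of $T$ and no nonzero cross entry of $Z$. Then
\begin{equation}\label{eq:expansion}
|\Gamma\cap(F\times F')|\ge c_m\typ(F,F')-O(m^2\theta)n^2 .
\end{equation}
By \eqref{eq:lonely},
\begin{equation}\label{eq:gram}
x_u'^TW_{uv}y'_v-x_u^TW_{uv}y_v=k_{uv}\qquad\text{for }(u,v)\in\Gamma,
\end{equation}
where $\Gamma$ and the numbers $k_{uv}$ are determined by $A_{UU}$ and $Z_{UU}$.

By Proposition~\ref{prop:typical} and \eqref{eq:expansion}, all but $O(\eps)n$
vertices form typical pairs with at least $(1-\eps)n$ others and have at least
$2\nu n$ partners in $\Gamma$ on either side. A random choice provides a set
$R\subseteq U$ of at most $\kappa n$ vertices that contains $\nu\kappa n$
partners on either side of each of them. Let $U_0$ be the set of vertices in
$U\setminus R$ that have $(1-\eps)n$ typical partners and this many partners
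in~$R$.

\step{Step 2. Symmetries.}
Let $\cC$ be the column space of $Z_{TU}$ and $\cC'$ the row space of $Z_{UT}$.
Both have dimension at most $\rho$. By \eqref{eq:schur}, the data
$(T,N,R,Z_{UU},\cC,\cC')$ take at most $\exp(O(\theta\log(1/\theta))\rho n)$
values. Fix these data and condition on $A_{UU}$. For $v\in U_0$, consider the
linear forms $x_u^TW_{uv}$ on $\cC$, where $u\in R$ and $(u,v)\in\Gamma$, and
reveal them one at a time. As long as their common kernel has dimension greater
than $r$, the next form vanishes on it with probability at most $2^{-r}$. At
most $\rho$ forms reduce the kernel. Hence, the final kernel has dimension
greater than $r$ with probability at most $2^{n-r\nu\kappa n/2}$. This outweighs
the number of data. We may thus assume that all these kernels, and their
analogues in $\cC'$, have dimension at most~$r$.

Next, condition on the entries of $A$ between $R$ and $T$, and add $Z_{RT}$ and
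$Z_{TR}$ to the data. Each of their rows and columns, respectively, has at most
$3^\rho$ possible values, so there are now $\exp(O(\kappa)\rho n)$ data. Let
$\iota$ complement the coordinates in $N$. For $v\in U_0$, the condition
$\iota(y'_v)-y_v\in\cC$ and the equations \eqref{eq:gram} with $u\in R$ confine
$(y_v,y'_v)$ to a known affine subspace to which Proposition~\ref{prop:cube}
applies. The same holds for $(x_v,x'_v)$. The vectors $x_v,y_v$ with $v\in U_0$
are still independent and uniform. The probability that $\eps n$ vertices have
one of their two vectors in its exceptional set is at most
$2^{n+(1-r)\eps n}$, which again outweighs the number of data. Hence, there is a
set $U_1\subseteq U_0$ of size $(1-O(\eps))n$ on which
\[
x'_u=h_u(x_u)\qquad\text{and}\qquad y'_v=g_v(y_v),
\]
with symmetries $h_u,g_v$ taken from known sets of size $2^{O(r)}$.

Add $U_1$ and these symmetries to the data, of which there are now
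$\exp(O(\beta)\rho n)$. The bilinear part of \eqref{eq:gram} has the matrix
$M_{uv}=h_u^TW_{uv}g_v-W_{uv}$. By Proposition~\ref{prop:bilinear}(1) and
$\beta\ll\nu$, we may assume that $M_{uv}$ has rank at most $\eps\rho$ for all
but $\nu n^2$ pairs in $\Gamma\cap U_1^2$.

\step{Step 3. One symmetry.}
The matrix $M_{uv}$ is the difference of an invertible monomial matrix and a
diagonal one. A cycle of length $j\ge2$ of the former contributes at least $j-1$
to the rank. So for the above pairs, $M_{uv}e_w=0$ for all but $2\eps\rho$
vertices $w\in T$. This equation says that $h_u$ and $g_v$ send $e_w$ to
multiples of the same $e_{w'}$, with $\lambda_{w'}=\pm\lambda_w$. If
$\delta_{w'}=\delta_w$, it gives $h_ue_w=g_ve_w$. Otherwise, the line of $(u,v)$
is parallel to the segment from $\delta_w$ to $\delta_{w'}$ or contains its
midpoint. One of $\delta_u,\delta_v$ is not that midpoint. This vertex and $w$
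determine $w'$ and leave at most two lines. Hence, the second case occurs for at
most $4mn^2$ triples $(u,v,w)$, and only $o(n^2)$ pairs belong to more than
$\eps\rho$ of them.

Define the distance of two symmetries as the number of basis vectors on which
they differ. We have found a set $\Gamma'$ of all but $2\nu n^2$ pairs of
$\Gamma\cap U_1^2$ for which $h_u$ and $g_v$ are within distance $3\eps\rho$ of
each other and of a class-preserving symmetry. By \eqref{eq:expansion}, some
vertex has at least $c_mn/4$ partners in $\Gamma'$. Moreover, $\Gamma'$ meets
$F\times F'$ and $F'\times F$ whenever $F,F'\subseteq U_1$ satisfy
$|F|\ge c_mn/4$ and $|F'|\ge2\eps n$, since then $\typ(F,F')\ge\eps n|F|$. Using
this twice, we obtain a class-preserving symmetry $g$ and a set $U_2\subseteq
U_1$ of size $(1-O(\eps))n$ such that $h_v$ and $g_v$ are within distance
$O(\eps)\rho$ of $g$ for all $v\in U_2$.

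Relabel $A'$ by the permutation underlying $g$, and switch with respect to the
set $N'\subseteq T$ of complemented coordinates, so that $x'_v,y'_v$ become
$g^{-1}(x'_v),g^{-1}(y'_v)$. Call the result $A+Z'$. Then $Z'$ has
$O(\eps)\rho n$ nonzero entries between $T$ and $U_2$. Apart from these, each
vertex has $Z'$-degree $O(\eps)n$, because $Z'_{UU}=Z_{UU}$. The $Z'$-degrees in
a basis thus add up to $O(\eps)(\rho+\rho(Z'))n$, and $|Z'|\le c_0n^2$.
Proposition~\ref{prop:dense} now rules out $\rho(Z')>\rho/2$.
\end{proof}

\begin{cor}\label{cor:local}
Outside a negligible event, every mate of $G$ can be relabeled so that its
adjacency matrix $A'$ has the following property. There are sets
$T_0\subseteq T_1$ with $|T_0|\le\log^8n$ and $|T_1|\le3n/\log^2n$ such that the
restriction $Z_1$ of $A'-A$ to $(V\setminus T_0)^2$ vanishes outside $T_1^2$ and
belongs to a fixed list of $e^{o(n)}$ matrices.
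\end{cor}

\begin{proof}
Let $\delta=\delta(G)$. By Proposition~\ref{prop:close} with
$\eps_0=c_0\theta^2/200$ and Proposition~\ref{prop:dense}, a relabeling of $A'$
or $A'^T$ equals $A+Z$ with $\rho(Z)\le\theta^2n/100$. We apply
Proposition~\ref{prop:halving} repeatedly. The size of $N$ never exceeds
$2\theta n/5$, and we arrive at $(A+Z)^N$ with $\rho(Z)<\log^2n$.

By \eqref{eq:support}, there is a set $F$ of $\lfloor n/2\rfloor$ vertices
outside $N$ with $Z$-degree at most $\log^3n$. For $v\in F$, the out-degree in
$(A+Z)^N$ is within $\log^3n$ of
\[
d^{\mathrm{out}}_v+\sum_{w\in N}(1-2A_{vw}).
\]
It equals $d^{\mathrm{in}}_v$ if we transposed and $d^{\mathrm{out}}_v$
otherwise. Fix $F$ and $N$, and condition on all entries outside
$F\times(V\setminus F)$. These requirements are then independent for different
$v$. Each has probability $o(1)$ if we transposed or if $|N|\ge\log^7n$. Since
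there are at most $4^n$ pairs $(F,N)$, both cases are negligible.

Let $T_0$ consist of $N$ and the at most $20\log^6n$ vertices of $Z$-degree
greater than $n/\log^4n$. The rows and columns in a basis of $Z_1$ have at most
$2n/\log^2n$ nonzero entries. The claims about $Z_1$ now follow
from~\eqref{eq:schur}.
\end{proof}

\section{Conjugators}\label{sec:conjugators}

\noindent Let $z$ be a transcendental number with $|z|=1$. We pass to the
matrices $H=zA+\bar zA^T$ and $H'=zA'+\bar zA'^T$, which are variants of the
Hermitian adjacency matrix of~\cite{GuM}. The entries of $H$ above the diagonal
are independent and uniform in $\cH=\{0,z,\bar z,z+\bar z\}$. As $\cH$ is the
vertex set of a rhombus that is not a square,
\begin{equation}\label{eq:rhombus}
q\cH+c=\cH\quad\text{only if}\quad(q,c)=(1,0)\text{ or }(q,c)=(-1,z+\bar z).
\end{equation}
A nonzero vector $\alpha\in\mathbb C^V$ is a \emph{null vector} if $\alpha$ has
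at most $n^{1/10}$ and $H\alpha$ has at most $n/100$ nonzero coordinates.
Isolated vertices and twins give rise to null vectors. They are at least as
frequent as mates, so we cannot discard them.

\begin{prop}\label{prop:null}
A hyperplane $\alpha^\perp\subset\mathbb C^k$ contains at most a fraction
$13/64$ of $\cH^k$, unless $\alpha$ is a multiple of some $e_i$ or $e_i-e_j$.
Outside a negligible event, all null vectors are multiples of one vector of the
form $e_i$ or $e_i-e_j$.
\end{prop}

\begin{proof}
For $q\ne0$, the equation $b_1=qb_2+c$ has at most three solutions in $\cH^2$,
except in the cases \eqref{eq:rhombus}, where it has four. This gives the bound
$3/16$ if $\alpha$ has two nonzero coordinates. If there is a third one, its
four values yield four different constants $c$, and the bound is
$(4+3\cdot3)/64$.

Given one or two null vectors, let $C$ be the union of their supports. The
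columns $H_{Cv}$ orthogonal to them span a subspace, and there are $e^{o(n)}$
choices for $C$ and for a subspace spanned by vectors from $\cH^C$. Hence, a null
vector of another form, or two independent ones, exist with probability at most
\[
e^{o(n)}\Bigl(\tbinom n{n/100}(13/64)^{0.99n}+\tbinom n{n/50}16^{-0.98n}\Bigr)
=O(2^{-2.1n}).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:linear}
Fix $\delta$, sets $T'\subseteq T\subseteq V$, and the entries of $A$ outside
$U^2$, where $U=V\setminus T$. For $u,v\in U$, let
$\Delta_{uv}=\overline{\Delta_{vu}}$ be fixed forms of degree $j$ in the
quantities $1/\ell_w$, $w\in T'$, and let $f$ be a fixed rational function.
Suppose that $n^{3/2}$ lines carry no vertex of $T'$, but a cross pair
$(u,v)\in U^2$ for which $\Delta_{uv}$ is nonzero at $\ell_w=\lambda_w$. Then
\[
\mathbb P\Bigl(\sum_{u,v\in U}\frac{H_{vu}\Delta_{uv}}{\ell_u\ell_v}=f\Bigr)
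\le2^{-n^{3/2}} .
\]
\end{prop}

\begin{proof}
Condition on the entries within classes. For each of these lines, applying
$[\,\cdot\,]_\Lambda^j$ gives an affine equation in its own cross entries. If
$d\ne0$ is the value of $\Delta_{uv}$, then $A_{vu}$ and $A_{uv}$ have
coefficients proportional to $\operatorname{Re}(zd)$ and
$\operatorname{Re}(\bar zd)$, which are not both zero.
\end{proof}

\begin{prop}\label{prop:separation}
Let $\delta$ be spread and $|T_0|\le\log^8n$. Let $V^\circ$ be the set of the
$n-o(n)$ vertices with $|\delta_v-o|\le\sqrt n\log n$ whose class has at most
$\log n$ elements. All but $n^2/\log^{35}n$ pairs from $V^\circ$ are cross pairs
whose line has the following properties. It carries at most $n^{1/10}$ vertices
of $V^\circ$ and none of $T_0$, and the numbers $1/\lambda(a)$,
$a\in\delta(T_0)$, satisfy no nontrivial linear relation with integer
coefficients of absolute value at most $\log^9n$.
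\end{prop}

\begin{proof}
Let $M=2\sqrt n\log n$ and $y=\log^{40}n$. Discard the $n^{1/2+o(1)}$ vertices
$u\in V^\circ$ for which $\delta_u$ lies in $\delta(T_0)$ or is collinear with
two of its points, and fix one of the others. It suffices to treat all but
$O(M^2/y)$ of the lattice vectors $\omega=\delta_v-\delta_u\in[-M,M]^2$. We may
assume that $|\omega|\ge M/y$ and that the coordinates of $\omega$ have greatest
common divisor $g\le y$. The line then carries $O(y^2\log n)$ vertices
of~$V^\circ$.

For $a\in\delta(T_0)$, write $\det(a-\delta_u,\omega)=g_a\varphi_a(\omega)$ with
an integer $g_a$ and a primitive linear form $\varphi_a$, so that
$\lambda(a)=\pm g_a\varphi_a(\omega)/g$. Let $\mathcal P$ consist of the primes
up to $y$ and those dividing some $g_a$ or some $\det(\varphi_a,\varphi_{a'})$
with $a\ne a'$. Then $|\mathcal P|\le2y$. A prime outside $\mathcal P$ that
divides $\varphi_a(\omega)$ divides $\lambda(a)$ but no other $\lambda(a')$. It
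therefore divides the coefficient of $1/\lambda(a)$ in any relation, which must
be zero. It remains to count the $\omega$ for which some $\varphi_a(\omega)$ is
zero or has all its prime factors in~$\mathcal P$.

Only $O(M^{3/2})$ vectors satisfy $|\varphi_a(\omega)|\le M^{1/2}$. For the
others, $\varphi_a(\omega)$ has a divisor $d\ge M^{1/4}$ composed of primes in
$\mathcal P$ that is prime or at most $M^{1/2}$. A given $d$ occurs for
$O(M^2/\min(d,M))$ vectors. By Rankin's trick,
\[
\sum_d\frac1d\le M^{-1/400}\prod_{p\in\mathcal P}(1-p^{-99/100})^{-1}
\le M^{-1/400}\exp(O(y^{1/100}))=M^{-1/400+o(1)}.\qedhere
\]
\end{proof}

For $T\subseteq V$ and $v\notin T$, let $b_v=H_{Tv}$. A Hermitian $T\times T$
matrix $B$ is \emph{invisible} if
\[
b_u^*W_{uv}BW_{uv}b_v=0
\]
for all cross pairs on all but $n^{3/2}$ of the lines that carry no vertex of
$T$. A \emph{weight matrix} is a matrix $W=\diag(1/\lambda(\delta_w))_{w\in T}$,
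where $\lambda$ is any real affine function without zeros in $\delta(T)$. The
identity is a weight matrix. We extend vectors and matrices indexed by $T$ by
zero, and the bounds $o(n)$ below are understood to be uniform.

\begin{prop}\label{prop:invisible}
For each spread $\delta$, each $T$ with $|T|=o(n)$, and each value of $A_{TT}$,
let a list of Hermitian $T\times T$ matrices be given, of which at most
$e^{o(n)r}$ have rank at most $r$, for every $r\ge1$. Outside a negligible
event, the following holds for $\delta=\delta(G)$ and all $T$. If a matrix
$B\ne0$ on the list is invisible, then there is a null vector $\alpha$ supported
in $T$ such that $H\alpha$ has $o(n)$ nonzero coordinates and
$\Pi WBW\Pi=0$ for all weight matrices $W$, where $\Pi$ is the orthogonal
projection onto~$\alpha^\perp$.
\end{prop}

\begin{proof}
We assume the conclusion of Proposition~\ref{prop:null}. For each small fixed
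$\eps>0$, we prove the claim with $O(\sqrt\eps)n$ in place of the last $o(n)$,
with failure probability at most $5^{-n}$ for large $n$. The proposition follows
by letting $\eps$ tend to zero slowly.

Let $\eps\gg1/m\gg1/k$. For each $T$, fix a set $S$ of $\lceil\eps n\rceil$
vertices outside $T$. A pair is \emph{admissible} if it is $m$-typical, avoids
$S$, and its line carries no vertex of $T$. All but $O(\eps)n^2$ pairs are
admissible. The two events excluded next depend only on $G-S$. By
Proposition~\ref{prop:spread}(2), we may thus fix $\delta$, $T$, and $A_{TT}$ at
the cost of a factor $e^{O(n)}\eps^{-n}$.

First, split $V$ into two halves, condition on the entries $A_{vT}$, and apply
Proposition~\ref{prop:bilinear}(1) to the vectors $A_{Tv}$ and the admissible
pairs from the first half to the second. A matrix of sufficiently large rank $r$
satisfies the equations of all but $o(n^2)$ of these pairs with probability at
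most $e^{-crn}$. Hence, we may assume that the rank of $B$ is bounded in terms
of $\eps$, which leaves $e^{o(n)}$ matrices.

Second, suppose that each admissible pair is assigned a vector $g_{uv}$ that
depends on $b_v$ only. We may assume that
\begin{equation}\label{eq:LO}
\text{only $O(\eps)n^2$ pairs have $b_u^*g_{uv}=0$ while $g_{uv}$ has at least
$k$ nonzero coordinates.}
\end{equation}
Indeed, split $V$ into $\lceil1/\eps\rceil$ nearly equal parts, ignore pairs
within a part, and condition on the vectors $b_v$ outside one part. A vertex $u$
of that part belongs to $\eps n$ pairs as in \eqref{eq:LO} with probability at
most $1/(\eps\sqrt k)$, independently of the others. So $\eps^2n$ of its
vertices do so with probability at most $2^n(\eps\sqrt k)^{-\eps^2n}$, which is
small enough. We assume \eqref{eq:LO} for $g_{uv}=W_{uv}BW_{uv}b_v$, and for
$g_{uv}=W_{uv}\beta$ with $\beta$ any column of $B$.

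Let $B$ be invisible. Then $BW_{uv}b_v$ has fewer than $k$ nonzero coordinates
for all but $O(\eps)n^2$ pairs. It follows that all but $k/\eps$ columns $\beta$
of $B$ satisfy $b_v^*W_{uv}\beta=0$ for all but $O(\eps)n^2$ pairs. We call
these columns \emph{quiet}. By \eqref{eq:LO}, each has fewer than $k$ nonzero
coordinates.

Consider an expression $b_v^*W\beta$ or $b_u^*WB_1Wb_v$, where $\beta$ or $B_1$
is supported on a bounded set of vertices. The restrictions of $b_u$ and $b_v$
to this set take boundedly many values. For each of them, clearing denominators
gives a homogeneous polynomial of bounded degree in the three coefficients of
$\lambda$. If it is nonzero, it vanishes on boundedly many lines through each
point, with the exception of boundedly many points, and hence on the lines of
$o(n^2)$ typical pairs. So for all but $o(n^2)$ admissible pairs, vanishing at
$W=W_{uv}$ implies vanishing for all weight matrices.

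Call a nonzero vector \emph{strong} if it has bounded support in $T$ and is
orthogonal to all but $O(\sqrt\eps)n$ of the $b_v$. Strong vectors are null
vectors, so they are multiples of one vector $\alpha$. Let $\Pi$ project onto
$\alpha^\perp$, with $\Pi=I$ if there is no strong vector. If some quiet column
$\beta$ is nonzero, then $W\beta$ is strong for every $W$. In this case,
$\alpha$ is supported in a single class, and all quiet columns are multiples of
$\alpha$. As $B$ is Hermitian, we get
\[
B=B_1+\alpha\beta_0^*+\beta_0\alpha^*
\]
with a Hermitian matrix $B_1$ of bounded support. If all quiet columns vanish,
we put $B_1=B$. In both cases, $\Pi WBW\Pi=\Pi WB_1W\Pi$, and all but
$O(\eps)n^2$ pairs satisfy $b_u^*WB_1Wb_v=0$ for every $W$. Thus, $WB_1Wb_v$ is
zero or strong for all but $O(\sqrt\eps)n$ vertices $v$, so that
$\Pi WB_1Wb_v=0$ for these $v$. Every column of $WB_1W\Pi$ is therefore zero or
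strong, which gives $\Pi WB_1W\Pi=0$. Since $B\ne0$, the case $\Pi=I$ cannot
occur.
\end{proof}

The \emph{support} of a unitary matrix is the smallest set $C$ such that it
agrees with the identity outside $C^2$.

\begin{prop}\label{prop:conjugator}
Outside a negligible event, every mate of $G$ can be relabeled so that
$H'=QHQ^*$ for a constant unitary matrix $Q$ that commutes with $L$ and has
support of size at most $2\log^8n$.
\end{prop}

\begin{proof}
Let $\delta=\delta(G)$, and let $T_0,T_1,Z_1$ be as in
Corollary~\ref{cor:local}. We use Proposition~\ref{prop:linear} three times.
Each time, $\delta$, the sets, and the functions $\Delta_{uv}$ and $f$ range
over $\exp(O(n\log^8n))$ possibilities once the entries outside $U^2$ are given,
so the union bound is harmless.

\step{Step 1. Closed walks of length three.}
Let $a_v=H_{T_0v}$ and $a'_v=H'_{T_0v}$. The equation
$\tr(L^{-1}H')^3=\tr(L^{-1}H)^3$ has the form of Proposition~\ref{prop:linear}
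with $T=T_1$, $T'=T_0$, and
\[
\Delta_{uv}=\sum_{w\in T_0}(H'_{uw}H'_{wv}-H_{uw}H_{wv})/\ell_w .
\]
We compare the coefficients of $z^2$, $1$, and $z^{-2}$ and apply
Proposition~\ref{prop:separation}. For all but $2n^2/\log^{35}n$ pairs from
$V^\circ\setminus T_1$, we find that the restrictions of $a_u$ and $a_v$ to each
class have the same inner product as those of $a'_u$ and $a'_v$.

Delete the vertices that belong to more than $t=n/\log^{17}n$ exceptional pairs.
Then, as long as deleting at most $t$ vertices lowers the dimension of the span
of the remaining vectors $(a_v,a'_v)$, delete them. This happens at most
$2|T_0|$ times. In the end, the non-exceptional partners of any remaining vertex
span the whole space. By linearity, the inner products agree for all remaining
pairs. Hence, there is a unitary matrix $Q$ with support in $T_0$ that commutes
with $L$ and satisfies $Qa_v=a'_v$ for all $v$ outside a set $T\supseteq T_1$ of
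size $o(n)$. We choose $Q$ as a function of $\delta$, $T_0$, and a basis among
the vectors $(a_v,a'_v)$, so that it has $e^{o(n)}$ possible values.

\step{Step 2. Closed walks of length four.}
The matrix $B=Q^*H'Q-H$ vanishes outside $T^2$, and
$\det(L+H+B)=\det(L+H)$. With $U=V\setminus T$, the terms of
$\tr(L^{-1}(H+B))^4-\tr(L^{-1}H)^4$ that involve $H_{UU}$ add up to
\begin{equation}\label{eq:four}
4\sum_{u,v\in U}H_{vu}\,b_u^*L^{-1}BL^{-1}b_v/(\ell_u\ell_v).
\end{equation}
By Proposition~\ref{prop:linear}, $B$ is invisible. Given $A_{TT}$, it is
determined by $T_0$, $Z_1$, $Q$, and $A'_{T_0T_0}$, which have $e^{o(n)}$
possible values, and by the vectors $a'_w$ with $w\in T\setminus T_0$. If $B$
has rank at most $r$, then so does the family of vectors $Q^*a'_w-a_w$. Once at
most $r$ of them are specified, each other $a'_w$ has at most $4^r$ possible
values. Thus, Proposition~\ref{prop:invisible} applies. If $B=0$, we are done.
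Otherwise, let $\alpha$ and $\Pi$ be as in that proposition.

Suppose that $\alpha=e_i-e_j$ with $\delta_i\ne\delta_j$. The ratio
$W_{ii}/W_{jj}$ takes infinitely many values, so $\Pi WBW\Pi=0$ leaves
$B_{ij}=-B_{ji}$ as the only nonzero entries. In particular, $B\one\ne0$. On the
other hand, $H$ and $H'$ have the same column sums, which gives
$\one^TQa_v=\one^Ta_v$ for $v\notin T$. Therefore, $Q^*\one-\one$ is zero or a
null vector, and equals $c\alpha$ for some $c$. Since $Q^*$ is unitary on each
class, $|1+c|=|1-c|=1$, so $c=0$. Hence, $Q$ fixes all vectors that are constant
on classes, including $H'\one=H\one$. This gives $B\one=0$, a contradiction.

\step{Step 3. Closed walks of length five.}
We now know that $\alpha$ is supported in one class, so that $\Pi$ commutes with
$L$. Let $|\alpha|=1$. From $\Pi B\Pi=0$ and $\tr(L^{-1}B)=0$, we get
$\alpha^*B\alpha=0$. Add the support of $H\alpha$ to $T$, and put
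\[
H_0=\Pi H\Pi,\qquad h=\Pi H\alpha,\qquad\tilde h=\Pi(H+B)\alpha,\qquad
B'=\tilde h\tilde h^*-hh^*.
\]
Then $B'$ and $H_0-H$ vanish outside $T^2$. Taking Schur complements with
respect to $\mathbb C\alpha\oplus\alpha^\perp$ in $\det(L+H+B)=\det(L+H)$ gives
$\tr(B'(L+H_0)^{-1})=0$, and hence $\tr(B'L^{-1}(H_0L^{-1})^3)=0$. Up to the
factor $4$, the terms of this trace that involve $H_{UU}$ are given by
\eqref{eq:four} with $B'$ in place of $B$. So $B'$ is invisible. As $B$ has rank
at most two, $B'$ belongs to a list of size $e^{o(n)}$ determined by $\delta$,
$T$, and $A_{TT}$. Propositions~\ref{prop:invisible} and~\ref{prop:null} give
$B'=\Pi B'\Pi=0$. Thus, $\tilde h=\omega h$ with $|\omega|=1$, and the unitary
matrix $Q(\Pi+\bar\omega\alpha\alpha^*)$ conjugates $H$ into $H'$.
\end{proof}

\section{Switching quadruples}\label{sec:switchings}

\noindent Let $C$ be a set of four vertices, and let $Q_C$ be the orthogonal
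matrix that acts as $\frac12J-I$ on $C$ and as the identity elsewhere. As
observed in~\cite{GM}, $\frac12J-I$ fixes $0$ and $\one$, complements the $0/1$
vectors of weight two, and sends those of odd weight to non-integral vectors.

\begin{prop}\label{prop:quad}
The matrix $Q_CAQ_C$ is an adjacency matrix if and only if $C$ satisfies
conditions (2) and (3) of Definition~\ref{def:quad}, in which case it equals
$A_{G^C}$. Condition (3) allows $48$ digraphs on $C$, of which $20$ are regular.
If $C$ is a switching quadruple, then $G$ and $G^C$ are zeta-equivalent, and so
are their complements.
\end{prop}

\begin{proof}
The entries outside $C^2$ are covered by the above observation. Let the digraph
induced by $C$ have $e$ edges, out-degrees $r_i$, and in-degrees $c_i$. The
$(i,j)$-entry of $Q_CAQ_C$ is $A_{ij}+e/4-(r_i+c_j)/2$. The diagonal vanishes if
and only if $r_i+c_i=e/2$ for all $i$, and the entry then equals
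$A_{ij}+(r_j-r_i)/2$. If the $r_i$ are equal, the induced digraph is regular,
which gives $1+9+9+1=20$ possibilities. Otherwise, they take two values that
differ by $2$, on sets $C^+$ and $C^-$, with all edges from $C^+$ to $C^-$
present and none in the other direction. The parts induce regular digraphs of
degrees $d^+$ and $d^-$ with $|C^-|+d^+-d^-=2$. These are the digraphs in
condition (3), and there are $8+12+8$ of them.

If condition (1) holds as well, then $Q_C$ commutes with $J$ and with both
degree matrices, and it fixes $\one$, $A\one$, and $A^T\one$. So $G^C$ has the
same degree matrices as $G$, and the last statement follows.
\end{proof}

\begin{prop}\label{prop:classification}
Outside a negligible event, every mate of $G$ is isomorphic to $G^C$ for a
switching quadruple $C$.
\end{prop}

\begin{proof}
Choose the relabeling and the matrix $Q$ in Proposition~\ref{prop:conjugator} so
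that the support $C$ is as small as possible. Let $k=|C|\ge1$, and regard $Q$ as
a $C\times C$ matrix. No entry of $Q$ equals $1$, since composing with a
class-preserving transposition would then shrink the support. Let
\[
\Omega=\{b\in\cH^C:Qb\in\cH^C\text{ and }\one^TQb=\one^Tb\}.
\]
This set contains $H_{Cv}$ for every $v\notin C$.

\step{Step 1. We may assume that $|\Omega|\ge4^{k-1}$.}
If a row of $Q$ has $400$ nonzero entries, then $|\Omega|\le4^k/5$ by
\cite{Erd}. If no row does and $k>2000$, we can choose six rows in turn such
that each has a nonzero entry in a column not used by the earlier ones. That
entry has modulus less than $1$, or it is the only one in its row and differs
from $1$. By \eqref{eq:rhombus}, each of these rows is mapped into $\cH$ with
conditional probability at most $3/4$, and $(3/4)^6<1/5$. Hence, there is an
absolute constant $c>4$ such that $|\Omega|<4^{k-1}$ implies
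$|\Omega|\le4^k/c$. The intersection of $\Omega$ with the span of the vectors
$H_{Cv}$ is determined by $C$, a basis among these vectors, and its image. There
are $e^{o(n)}$ choices for these, so the case $|\Omega|<4^{k-1}$ has probability
at most $e^{o(n)}c^{-n}$.

\step{Step 2. The set $\Omega$ spans $\mathbb C^C$.}
Otherwise, Proposition~\ref{prop:null} gives $\Omega=\cH^C\cap\alpha^\perp$ with
$\alpha=e_i$ or $\alpha=e_i-e_j$. If $\cH a\subseteq\Omega$ for a vector $a$,
then $Qa$ has entries in $\{0,1\}$ by \eqref{eq:rhombus}. Since no entry of $Q$
equals $1$, the support of $\alpha$ is all of $C$. In the first case, $i$ is
isolated and $H'=H$. In the second case, $Q$ fixes $e_i+e_j$, so $H'$ and $H$
agree outside $C^2$, and $|H'_{ij}|=|H_{ij}|$. This forces
$H'_{ij}\in\{H_{ij},H_{ji}\}$. As $i$ and $j$ have the same neighbors outside
$C$, the two digraphs are isomorphic, a contradiction.

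\step{Step 3. The matrix $Q$ is real.}
Write $b=zy+\bar zx$ and $Qb=zy'+\bar zx'$ with real vectors $x,y,x',y'$. For
$b\in\Omega$, these are $0/1$ vectors, and $x'$ has the same weight as $x$. The
real span of $\Omega$ has dimension $d\ge2k-2$. Choose a basis of it from
$\Omega$, and let $X,Y,X',Y'$ be the corresponding $k\times d$ matrices. Since
$Q$ is unitary and $z$ is transcendental,
\begin{equation}\label{eq:E}
X'^TY'=X^TY\qquad\text{and}\qquad E:=X'^TX'-X^TX=Y^TY-Y'^TY'.
\end{equation}
The quadratic form given by $E$ vanishes on $\Omega$. If $d=2k-2$, then suitable
$d$ coordinates of $(x,y)$ map $\Omega$ onto $\{0,1\}^d$, which gives $E=0$. In
general, the $2k\times d$ matrix $z^2\binom Y{Y'}+\binom X{X'}$ has rank $k$. By
transcendence, $\binom X{X'}$ and $\binom Y{Y'}$ have rank at most $k$. Their
kernels intersect trivially and are annihilated by $E$, so $E$ has rank at most
$2k-d$. A symmetric matrix of rank at most one with zero diagonal vanishes.
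Thus, $E=0$ in all cases. By \eqref{eq:E}, some real orthogonal matrix maps $X$
to $X'$ and $Y$ to $Y'$, and it equals $Q$ by Step~2.

\step{Step 4. Identification of $Q$.}
Let $\Omega_1$ be the set of $x\in\{0,1\}^C$ with $Qx\in\{0,1\}^C$. Then
$|\Omega_1|\ge2^{k-1}$ by Step~1, and $Q\one=\one$ by Step~2. It follows that no
entry of $Q$ equals $\pm1$, and that $k\ge3$. Two points of $\Omega_1$ therefore
never differ in exactly one coordinate. As $0\in\Omega_1$, this set consists of
all vectors of even weight. So any two entries in a row of $Q$ add up to $0$ or
$1$. Since $k\ge3$, the entries of a row lie in $\frac12\mathbb Z$ and are
congruent modulo $1$, which means that they all equal $\pm\frac12$. Hence,
$k=4$, each row has one negative entry, and $Q$ is $\frac12J-I$ up to the order
of its rows. Since $Q$ commutes with $L$, the set $C$ lies in one class. After
relabeling, $A'=Q_CAQ_C$, and Proposition~\ref{prop:quad} completes the proof.
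\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call a set of two or four vertices \emph{even} if it satisfies condition (2) of
Definition~\ref{def:quad}. Two distinct given sets are both even with
probability at most $16^{-(n-8)}$. Outside a negligible event, $G$ thus has at
most one even set. By Propositions~\ref{prop:quad}
and~\ref{prop:classification}, it remains to show that $G^C$ is not isomorphic
to $G$ if $C$ satisfies conditions (2) and~(3).

A permutation that moves $j$ vertices is an automorphism of $G$ with probability
at most $2^{-j(2n-j-1)/2}$. The sum of these bounds over all permutations with
$j\ge3$ is $O(n^38^{-n})$, and transpositions contribute $O(n^24^{-n})$. Since
$G-C$ is independent of the event that $C$ is even, which has probability
$4^{-(n-4)}$, we may assume that $G-C$ has no nontrivial automorphism. We may
also assume that each $2$-subset of $C$ is the out-neighborhood in $C$ of some
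other vertex, as this fails with conditional probability at most
$6(7/8)^{n-4}$. The set $C$ is even in $G^C$. An isomorphism from $G^C$ to $G$
therefore preserves $C$, fixes all other vertices, and maps every $2$-subset of
$C$ to its complement. This is impossible, because the three $2$-subsets through
a point have complements without a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A given set $C$ satisfies conditions (2) and (3) with probability
$48\cdot2^{-12}\cdot4^{-(n-4)}=3\cdot4^{-n}$. Condition on this event and on the
digraph induced by $C$. The columns $A_{Cv}$ with $v\notin C$ are then
independent and uniform among the eight vectors of even weight. Modulo $\one$,
the integer vectors with even sum form a lattice $\mathbb Z^3$ with basis
$(1,1,0,0)$, $(1,0,1,0)$, $(1,0,0,1)$. In this lattice, each column equals $0$
with probability $1/4$, and equals each basis vector and each negative of one
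with probability $1/8$. The number of edges within $C$ is even by the proof of
Proposition~\ref{prop:quad}. Hence, the four out-degrees are equal if and only
if this lazy random walk, whose steps have covariance $\frac14I$, is at a
prescribed bounded lattice point after $n-4$ steps. By the local central limit
theorem, this has probability $(1+o(1))(\pi n/2)^{-3/2}$. The same holds
independently for the in-degrees. The expected number of switching quadruples is
therefore
\[
(1+o(1))\binom n4\cdot3\cdot4^{-n}\Bigl(\frac2{\pi n}\Bigr)^3
=(1+o(1))\frac n{\pi^34^n},
\]
and each of the $48$ induced digraphs contributes the same share. The labeled
statement now follows from Theorem~\ref{thm:structure}.

To count isomorphism classes, we weight $G$ by $|\mathrm{Aut}(G)|$, whose
expectation is $1+o(1)$. Automorphisms that move at least three vertices
contribute $O(n^38^{-n})$. A transposition is an automorphism only if its two
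vertices form an even set. The event that $G$ has both such a pair and a mate is
negligible, so transpositions contribute $o(4^{-n})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DM}]
By the above computations, a proportion $(1+o(1))n^44^{-n}/8$ of all digraphs
has a set $C$ that satisfies conditions (2) and (3). The matrix $Q_C$ commutes
with $J$ and conjugates $A_G$ and $A_G^T$ into the corresponding matrices of
$G^C$. Outside a negligible event, $C$ is the only even set and $G^C$ is not
isomorphic to $G$. An isomorphism from $G^C$ to the converse of $G$ would then
make $G-C$ isomorphic to its converse, which has probability at most
$n!\,2^{-(n-4)(n-6)/2}$. So at least a proportion $(1+o(1))n^44^{-n}/8$ of all
digraphs is not determined by its adjacency spectra, and the claim follows from
Theorem~\ref{thm:count}.
\end{proof}

\end{document}
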